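\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\RHom{\mathbf{R}\mathrm{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\End{\operatorname{End}}
\def\add{\operatorname{add}}
\def\depth{\operatorname{depth}}
\def\Spec{\operatorname{Spec}}
\def\HH{\mathrm{HH}}
\def\H{\mathrm{H}}
\def\D{\mathrm{D}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\X{\mathcal X}
\def\W{\mathcal W}
\def\Ab{\overline{A}}

\begin{document}

\title[Approximation theories over normal rings]{Approximation theories over normal rings\\ come from semidualizing modules}
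\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the endomorphism ring of a Wakamatsu tilting module over a commutative Noetherian local ring is an Azumaya algebra as soon as it has a surjective trace. Consequently, over a normal domain containing $\mathbb Q$, every Auslander--Buchweitz approximation theory is \'etale locally given by a semidualizing module. The Auslander--Reiten conjecture for normal rings is the case of a module with a free summand.
\end{abstract}

\maketitle

\section{Introduction}

Auslander and Buchweitz \cite{ABu} derived Cohen--Macaulay approximations from a short list of axioms. Let $R$ be a commutative Noetherian ring. Let $\W\subseteq\X$ be full subcategories of finitely generated $R$-modules, closed under finite direct sums and direct summands, such that $\X$ contains $R$ and is closed under extensions. We call $(\X,\W)$ an {\it approximation pair} if
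\begin{itemize}
\item $\Ext_R^i(X,W)=0$ for all $X\in\X$, $W\in\W$ and $i>0$, and
\item each $X\in\X$ fits into an exact sequence $0\to X\to W\to X'\to0$ with $W\in\W$ and $X'\in\X$.
\end{itemize}

\begin{thm}\cite{ABu}\label{abu}
Let $(\X,\W)$ be an approximation pair, and let $M$ be a module with a finite resolution by modules in $\X$. Then there is an exact sequence $0\to Y\to X\to M\to0$ in which $X\in\X$ and $Y$ has a finite resolution by modules in $\W$.
\end{thm}

The classical examples have $\W=\add R$, which goes back to Auslander and Bridger \cite{ABr}, and $\W=\add\omega$ for a canonical module $\omega$. Araya, Takahashi and Yoshino \cite{ATY} constructed a pair with $\W=\add K$ for every semidualizing module $K$. Takahashi \cite{T} unified spherical and Cohen--Macaulay approximations by means of $n$-semidualizing modules. The question addressed here is whether there are any other theories.

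The candidates for a module $C$ with $\W=\add C$ are the Wakamatsu tilting modules \cite{W}. These are the modules that are semidualizing as bimodules over $\End_R(C)$ and $R$; see \cite{HW}, and \cite{FL} for recent related work. Over noncommutative rings they are abundant, since every tilting or cotilting module is one. Over commutative rings their structure was known in two cases, which correspond to the two classical theories. The first, where $C=R\oplus M$, is the Auslander--Reiten conjecture for normal rings. It is the outcome of work of Huneke and Leuschke \cite{HL}, Araya \cite{Ar}, Kimura, Otake and Takahashi \cite{KOT}, and Kimura \cite{Ki}.

\begin{thm}\cite{Ki}\label{ar}
Let $R$ be a normal domain and $M$ a finitely generated $R$-module with $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$. Then $M$ is projective.
\end{thm}

The second case is due to Fossum, Foxby, Griffith and Reiten.

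\begin{thm}\cite{FFGR}\label{ffgr}
Let $R$ be a local ring and $C$ a nonzero maximal Cohen--Macaulay $R$-module of finite injective dimension. Then $\End_R(C)$ is an Azumaya $R$-algebra.
\end{thm}

The conclusion of Theorem \ref{ar} also says that $\End_R(R\oplus M)$ is Azumaya. We shall see that neither a free summand nor finite injective dimension is needed for this conclusion.

Section 2 contains the definitions, including that of an $n$-Wakamatsu module, for which the vanishing conditions are imposed only up to degree $n$. A {\it trace} on an $R$-algebra $\Gamma$ is an $R$-linear map $t:\Gamma\to R$ with $t(ab)=t(ba)$ for all $a,b$. Section 3 is devoted to the main result.

\begin{thma}
Let $R$ be a local ring and $C$ an $n$-Wakamatsu $R$-module with $n\ge4\dim R+4$. Then the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\End_R(C)$ has a surjective trace.
\item[{\rm(2)}] $\End_R(C)$ is an Azumaya $R$-algebra.
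\item[{\rm(3)}] Over the strict henselization of $R$, the module $C$ becomes a direct sum of copies of one $n$-semidualizing module.
\end{enumerate}
\end{thma}

\noindent
No Cohen--Macaulay, reducedness or characteristic hypothesis is made here. In Section 4 we construct traces. This determines the Wakamatsu tilting modules over normal domains containing $\mathbb Q$, gives a purity theorem over rings which need not be normal, and recovers Theorem \ref{ar} in every characteristic. In Section 5 we classify approximation pairs.

\begin{thmb}
Let $R$ be a normal domain containing $\mathbb Q$, and let $(\X,\W)$ be an approximation pair.
\begin{enumerate}
\item[{\rm(1)}] One has $\W=\add C$ for a Wakamatsu tilting module $C$ whose endomorphism ring is Azumaya.
\item[{\rm(2)}] If $R$ is strictly henselian local, then $\W=\add K$ for a semidualizing module $K$, unique up to isomorphism. Every module in $\X$ is totally $K$-reflexive, and every sequence in Theorem \ref{abu} is an $n$-$K$-spherical approximation for all $n\gg0$.
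\item[{\rm(3)}] If $R$ is local, then only finitely many subcategories $\W$ occur.
\end{enumerate}
\end{thmb}

\noindent
Thus, over these rings, the approximations of \cite{ATY} and \cite{T} account for all Auslander--Buchweitz theories, up to an \'etale extension. Remark \ref{limits} describes the cases which our method does not reach.

The proof of Theorem A runs as follows. Put $\Gamma=\End_R(C)$ and let $k$ be the residue field. The trace forces truncations of $k\otimes_R^{\mathbf L}C$ and $\RHom_R(k,C)$ to have common direct summands over $k\otimes^{\mathbf L}_R\Gamma$. These summands are unobstructed, so they lift to $\Gamma$-complexes which are perfect over $R$. We then show that $\Gamma$ splits off the endomorphism complex of one of the lifts.

Three of the ingredients have older sources. The use of the trace to split $R\to\End_R(C)$ appears in \cite{AG} and \cite{HL}. The principle that a nonzero trace detects a direct summand is that of Benson and Carlson \cite{BC}. The lifting argument is that of Auslander, Ding and Solberg \cite{ADS}, which was adapted to complexes by Yoshino \cite{Yo}.

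From now on $R$ is a commutative Noetherian ring. Modules are finitely generated, except for DG modules and the terms of complexes.

\section{Basic definitions}

For an $R$-module $C$ we write $\add C$ for the category of direct summands of finite direct sums of copies of $C$. We put $\Gamma=\End_R(C)$ and regard $C$ as a left $\Gamma$-module.

\begin{defn}
Let $n\ge2$.
\begin{enumerate}
\item We say that $C$ is {\it $n$-Wakamatsu} if the natural map $R\to\End_\Gamma(C)$ is bijective and
$$
\Ext^i_R(C,C)=0=\Ext^i_\Gamma(C,C)\quad\text{for }1\le i\le n.
$$
It is {\it Wakamatsu tilting} if this holds for all $n$.
\item A module $K$ is {\it $n$-semidualizing} \cite{T} if $R\to\End_R(K)$ is bijective and $\Ext_R^i(K,K)=0$ for $1\le i\le n$. It is {\it semidualizing} if this holds for all $n$.
\end{enumerate}
\end{defn}

\noindent
The $n$-semidualizing modules are exactly the $n$-Wakamatsu modules with $\Gamma=R$. Both properties are preserved by flat base change to a Noetherian ring, in particular by localization. An $n$-Wakamatsu module is faithful.

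Let $K$ be semidualizing and put $(-)^\dag=\Hom_R(-,K)$. A module $X$ is {\it totally $K$-reflexive} if $X\to X^{\dag\dag}$ is bijective and $\Ext_R^i(X\oplus X^\dag,K)=0$ for all $i>0$. An exact sequence $0\to Y\to X\to M\to0$ is an {\it $n$-$K$-spherical approximation} \cite{T} if $\Ext_R^i(X,K)=0$ for $1\le i\le n$ and $Y$ has a resolution of length less than $n$ by modules in $\add K$.

The conditions over $\Gamma$ can be checked over $R$ in the following standard way.

\begin{lem}\label{cores}
Let $0\to R\to C^0\to\cdots\to C^{n+1}$ be an exact sequence with $C^i\in\add C$ such that
$$
\Hom_R(C^{n+1},C)\to\cdots\to\Hom_R(C^0,C)\to C\to0
$$
is exact. Then $R\to\End_\Gamma(C)$ is bijective and $\Ext_\Gamma^i(C,C)=0$ for $1\le i\le n$.
\end{lem}

\begin{proof}
The second sequence is the beginning of a projective resolution of $C$ over $\Gamma$. The evaluation maps $C^i\to\Hom_\Gamma(\Hom_R(C^i,C),C)$ are bijective. Hence $\Ext_\Gamma^i(C,C)$ is the $i$th cohomology of $C^0\to\cdots\to C^{n+1}$ for $0\le i\le n$.
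\end{proof}

An {\it Azumaya} $R$-algebra is an $R$-algebra which is finitely generated and projective as a module and whose fibers are central simple. We use the following facts from \cite{KO} and \cite[Chapter IV]{Mi}.
\begin{itemize}
\item The Azumaya property descends along faithfully flat extensions. For a module-finite algebra it holds on an open subset of $\Spec R$.
\item An Azumaya algebra has a reduced trace. It is surjective, commutes with base change, and is the usual trace on a matrix algebra.
\item The two-sided ideals of an Azumaya algebra are extended from $R$.
\item Over a strictly henselian local ring every Azumaya algebra is a matrix algebra.
\end{itemize}

\begin{lem}\label{az}
Let $R$ be local and $C$ an $n$-Wakamatsu module such that $\Gamma$ is Azumaya.
\begin{enumerate}
\item[{\rm(1)}] If $C'$ is a nonzero direct summand of $C$, then $\add C'=\add C$ and $\End_R(C')$ is Azumaya.
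\item[{\rm(2)}] If $\Gamma\cong\mathrm M_r(R)$, then $C\cong K^r$ for an $n$-semidualizing module $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $C'=eC$ with $e$ an idempotent. As $e$ is not in the radical of $\Gamma$, the ideal $\Gamma e\Gamma$ is not extended from a proper ideal of $R$. So $\Gamma e\Gamma=\Gamma$, which means that $C\in\add C'$. The algebra $e\Gamma e$ is projective over $R$, and its fibers are nonzero corners of central simple algebras.

(2) Take $K=eC$, where $e$ is a diagonal matrix unit.
\end{proof}

\section{The structure theorem}

In this section we prove Theorem A.

Condition (2) implies (1) by the reduced trace, and it implies (3) by Lemma \ref{az}(2). Condition (3) implies (2) by descent. It remains to show that (1) implies (2).

There is a flat local extension of $R$ of the same dimension which is complete and has algebraically closed residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}. The hypotheses ascend to it and the conclusion descends. So we assume throughout this section that $(R,\m,k)$ is complete of dimension $d$, that $k$ is algebraically closed, and that $t:\Gamma\to R$ is a surjective trace. We put $s=2d+2$ and may take $n=2s$.

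Complexes are graded cohomologically, and $(-)^\vee=\Hom_k(-,k)$. We refer to \cite{Ye} for DG modules and their resolutions. Choose a quasi-isomorphism of DG $R$-algebras $A\to\Gamma$ such that each $A^i$ is a free $R$-module and $A^i=0$ for $i>0$. Choose a semifree resolution $F\to C$ and a K-injective resolution $C\to I$ over $A$. Put
$$
\Ab=k\otimes_RA,\qquad T=k\otimes_RF,\qquad X=\Hom_R(k,I).
$$
Then $T$ is semifree and $X$ is K-injective over $\Ab$.

If a DG $A$-module $N$ is K-flat over $R$, then $\Hom_A(N,I)$ is K-injective over $R$. Therefore
\begin{equation}\label{adj}
\RHom_R(k,\Hom_A(N,I))\simeq\Hom_{\Ab}(k\otimes_RN,X).
\end{equation}
In particular $\H^i(X)=\Ext^i_R(k,C)$, while $\H^{-i}(T)=\Tor_i^R(k,C)$.

An unadorned $\Hom$ will denote morphisms in the derived category $\D(\Ab)$. Let $\mathcal D\subseteq\D(\Ab)$ consist of the objects whose total cohomology is finite dimensional. Since $\Ab$ is nonpositive and each $\H^i(\Ab)$ is finite dimensional, the objects of $\mathcal D$ have bounded above semifree resolutions with finitely many generators in each degree. So $\mathcal D$ is Hom-finite. Idempotents split in $\mathcal D$, and hence it is a Krull--Schmidt category.

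The good truncations
$$
T'=\tau^{\ge-s}T,\qquad X'=\tau^{\le s}X
$$
are a quotient of $T$ and a submodule of $X$, and both belong to $\mathcal D$. We have
\begin{equation}\label{trunc}
\begin{aligned}
\Hom(T',V)&\cong\Hom(T,V)&&\text{if }\H^{<-s}(V)=0,\\
\Hom(U,X')&\cong\Hom(U,X)&&\text{if }\H^{>s}(U)=0.
\end{aligned}
\end{equation}

The cohomology of $\Hom_A(F,I)$ is $\Ext_\Gamma(C,C)$. So the cone of the natural map $R\to\Hom_A(F,I)$ has no cohomology in degrees at most $n$. Combining this with \eqref{adj} and \eqref{trunc}, we obtain
\begin{equation}\label{bass}
\Ext_R^i(k,R)\cong\Hom(T,X[i])\cong\Hom(T',X'[i])\quad\text{for }i\le s.
\end{equation}

The next lemma is the only place where the trace is used.

\begin{lem}\label{key}
Let $i\le s$. Let $U$ and $V$ be indecomposable direct summands in $\mathcal D$ of $T'$ and $X'[i]$, respectively. Then every nonzero morphism $U\to V$ is an isomorphism.
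\end{lem}

\begin{proof}
A non-isomorphism $U\to V$, extended by zero, lies in the radical of the category $\mathcal D$. So it suffices to show that for each nonzero $z:T'\to X'[i]$ there is $c:X'[i]\to T'$ such that $zc$ is not nilpotent.

Consider the DG $A$-bimodules
$$
B=\Hom_k(T',X')\ \subseteq\ \Hom_k(T,X)\ \subseteq\ E=\Hom_R(F,I).
$$
Since $B$ vanishes in degrees greater than $2s=n$, it is contained in $E'=\tau^{\le n}E$. The cohomology of $E$ is $\Ext_R(C,C)$, so the natural bimodule map $\Gamma\to E'$ is a quasi-isomorphism.

A cohomology class of degree $i$ in a complex $N$ of $k$-vector spaces defines a morphism $k\to N[i]$ in $\D(R)$, and we identify the two. In this way $\H(z)\in\H^i(B)$ is a morphism $k\to B[i]$. Let $\zeta:k\to R[i]$ be the nonzero morphism corresponding to $z$ under \eqref{bass}. We claim that the composites
\begin{equation}\label{two}
k\xrightarrow{\H(z)}B[i]\to E'[i]\qquad\text{and}\qquad k\xrightarrow{\ \zeta\ }R[i]\to\Gamma[i]\to E'[i]
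\end{equation}
are equal in $\D(R)$. After composition with $E'[i]\to E[i]$, each is given by a cocycle of $\Hom_k(T,X)$. These cocycles induce the same map $\H(T)\to\H(X)$, so they are cohomologous. Since $E/E'$ has no cohomology in degrees at most $n$, the claim follows.

Let $P\to A$ be a semifree resolution over $A^e=A\otimes_RA^{\rm op}$. For a DG bimodule $N$ put $\HH(N)=P\otimes_{A^e}N$. This functor preserves quasi-isomorphisms, and a cocycle of $P$ lifting $1$ gives a natural chain map $N\to\HH(N)$. The complex $\HH(\Gamma)$ has no cohomology in positive degrees, and its zeroth cohomology is $\Gamma/[\Gamma,\Gamma]$. Hence $t$ factors in $\D(R)$ as $\Gamma\to\HH(\Gamma)\to R$.

Choose $\gamma\in\Gamma$ with $t(\gamma)=1$, and lift it to $A^0$. Left multiplication by the lift is an $R$-linear chain endomorphism of each DG bimodule, and it commutes with bimodule maps. By \eqref{two}, the composite
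$$
k\xrightarrow{\gamma\H(z)}B[i]\to\HH(B)[i]\to\HH(E')[i]\cong\HH(\Gamma)[i]\to R[i]
$$
equals $t(\gamma)\zeta=\zeta\ne0$. Now $B\to\HH(B)$ is a map of complexes of $k$-vector spaces. Therefore the image of $\gamma\H(z)$ in $\H^i(\HH(B))$ is nonzero.

Since $T'$ and $X'$ lie in $\mathcal D$, there are quasi-isomorphisms of bimodules $B^\vee\leftarrow T'\otimes_kX'^\vee\to\Hom_k(X',T')$. Also $k\otimes_RP$ is a semifree bimodule resolution of $\Ab$. It follows that
$$
\HH(B)^\vee\simeq\Hom_{A^e}(P,\Hom_k(X',T'))\simeq\RHom_{\Ab}(X',T').
$$
Under this identification the dual of $B\to\HH(B)$ is the map which forgets the $\Ab$-action. The pairing between $\H(B)$ and $\H(\Hom_k(X',T'))$ is, up to sign, the supertrace of the composite. So there is $c:X'[i]\to T'$ in $\mathcal D$ such that $\gamma\H(zc)$ has nonzero supertrace on $\H(X'[i])$. As $\H(zc)$ commutes with $\gamma$, it cannot be nilpotent.
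\end{proof}

We shall also need a lifting lemma and a standard bound on depth.

\begin{lem}\label{lift}
Let $Y\in\mathcal D$ have cohomology only in degrees $-d,\dots,0$, and assume that $\Hom(Y,Y[2])=0$. Then there is a DG $A$-module $L$ such that $k\otimes_RL\cong Y$ in $\mathcal D$ and $L$ is homotopy equivalent over $R$ to a complex of finite free modules concentrated in degrees $-d,\dots,0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is semifree. Let $Q$ be the graded free $A$-module on the same basis, so that $Y=k\otimes_RQ$. By lifting the boundaries of the basis elements we obtain a map $\partial_1:Q\to Q$ of degree one which satisfies the Leibniz rule and lifts the differential of $Y$.

Suppose that $\partial_j$ is such a map with $\partial_j^2(Q)\subseteq\m^jQ$. The map $\partial_j^2$ is $A$-linear and commutes with $\partial_j$. So it induces a $2$-cocycle of $\Hom_{\Ab}(Y,Y)\otimes_k\m^j/\m^{j+1}$, which is a coboundary by assumption. Hence there is an $A$-linear map $h:Q\to\m^jQ$ of degree one with $\partial_j^2\equiv\partial_jh+h\partial_j$ modulo $\m^{j+1}$. The map $\partial_{j+1}=\partial_j-h$ then satisfies $\partial_{j+1}^2(Q)\subseteq\m^{j+1}Q$.

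The maps $\partial_j$ converge to a differential $\partial$ on the degreewise $\m$-adic completion $L$ of $Q$. This makes $L$ a DG $A$-module with $k\otimes_RL=Y$.

Choose a homogeneous $k$-basis of $Y$ of the form $\{u_p\}\cup\{v_q\}\cup\{\partial v_q\}$, where the $u_p$ represent a basis of $\H(Y)$. Lift $u_p,v_q$ to $\tilde u_p,\tilde v_q\in L$. Then $L$ is degreewise the completed free $R$-module on the $\tilde u_p,\tilde v_q,\partial\tilde v_q$. The last two families topologically span a contractible subcomplex. It is degreewise a direct summand, and the quotient is free on the finitely many $\tilde u_p$.
\end{proof}

\begin{lem}\label{depth}
Let $Z$ be a complex of $R$-modules with finitely generated cohomology modules. If $\Ext_R^i(k,Z)=0$ for all $i\le d$, then $\H^0(Z)=0$.
\end{lem}

\begin{proof}
Let $G$ be the Koszul complex on a system of parameters $x_1,\dots,x_d$. Its cohomology has finite length and lies in nonpositive degrees. Hence $\H^0(G\otimes_RZ)\cong\Hom_{\D(R)}(G,Z[d])=0$. On the other hand, $\H^0(Z)/x_1\H^0(Z)$ embeds in the zeroth cohomology of the cone of $x_1:Z\to Z$. By Nakayama's lemma and induction, $\H^0(Z)\ne0$ would imply $\H^0(G\otimes_RZ)\ne0$.
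\end{proof}

\begin{proof}[Proof of Theorem A]
Consider the indecomposable direct summands of $T'$ which are also direct summands of $X'[i]$ for some $i\le d$. Among them choose representatives $Y_1,\dots,Y_l$ up to isomorphism and shift. Say $Y_j$ is a summand of $X'[i_j]$ with $i_j\le d$. Then $Y_j$ has cohomology only in degrees $-d,\dots,0$.

For $a\le d+2$ the object $Y_j[a]$ is a summand of $X'[i_j+a]$, and $i_j+a\le s$. So Lemma \ref{key} applies to morphisms $Y_j\to Y_j[a]$. Since $k$ is algebraically closed, it gives
\begin{equation}\label{exc}
\End(Y_j)=k,\qquad\Hom(Y_j,Y_j[a])=0\quad\text{for }a<0\text{ and for }a=2.
\end{equation}

\begin{claim}\label{c1}
The composition map
$$
\kappa^i:\bigoplus_{j=1}^l\bigoplus_{a+b=i}\Hom(Y_j,X[b])\otimes_k\Hom(T,Y_j[a])\to\Hom(T,X[i])
$$
is injective for $i\le d+1$ and bijective for $i\le d$.
\end{claim}

Let $i\le d+1$. A nonzero term on the left has $b\ge0$ and $a\ge-d$, hence $a\le d+1$ and $b\le2d+1$. By \eqref{trunc} we may therefore replace $T,X$ with $T',X'$. Decompose $T'=\bigoplus_pU_p$ and $X'=\bigoplus_qV_q$ into indecomposables.

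By Lemma \ref{key} and \eqref{exc}, each of the spaces $\Hom(U_p,Y_j[a])$ and $\Hom(Y_j,V_q[b])$ is one dimensional if its two arguments are isomorphic, and is zero otherwise. So the source of $\kappa^i$ is the direct sum of one line for each pair $(p,q)$ such that $U_p\cong V_q[i]$ and this object is a shift of some $Y_j$. That line maps isomorphically onto $\Hom(U_p,V_q[i])$, which proves injectivity. If $i\le d$, then every pair with $\Hom(U_p,V_q[i])\ne0$ is of this kind, by Lemma \ref{key} and the choice of the $Y_j$. This proves Claim \ref{c1}.

\medskip
By \eqref{exc} and Lemma \ref{lift}, each $Y_j$ has a lift $L_j$, and we may assume that $Y_j=k\otimes_RL_j$. Put $S_j=\Hom_R(L_j,L_j)$. The action on $L_j$ is a homomorphism of DG algebras $A\to S_j$. Over $R$, the complex $S_j$ is homotopy equivalent to a complex of finite free modules concentrated in degrees $-d,\dots,d$. There are quasi-isomorphisms of DG $\Ab$-bimodules
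\begin{equation}\label{sj}
k\otimes_RS_j\to\Hom_k(Y_j,Y_j)\leftarrow Y_j\otimes_kY_j^\vee.
\end{equation}
Put $N_j=S_j\otimes_AF$. The maps $F\to N_j$ given by $x\mapsto1\otimes x$ induce
$$
\rho:\bigoplus_{j=1}^l\Hom_A(N_j,I)\to\Hom_A(F,I).
$$

\begin{claim}\label{c2}
The map $\H^0(\rho)$ is surjective.
\end{claim}

The DG module $N_j$ is K-flat over $R$, because $S_j$ is so and $F$ is semifree. Its cohomology is bounded above and degreewise finitely generated. Hence the cone $Z$ of $\rho$ has finitely generated cohomology modules. By \eqref{adj}, we can identify $\RHom_R(k,\rho)$ with the restriction map
$$
\bigoplus_j\Hom_{\Ab}(k\otimes_RN_j,X)\to\Hom_{\Ab}(T,X).
$$
Consider the chain map
$$
\Hom_{\Ab}(Y_j,X)\otimes_k\Hom_{\Ab}(T,Y_j)\to\Hom_{\Ab}(k\otimes_RN_j,X)
$$
which sends $\beta\otimes\alpha$ to the map $f\otimes x\mapsto(-1)^{|f||\alpha|}\beta f\alpha(x)$.

This map is a quasi-isomorphism. Indeed, \eqref{sj} gives $k\otimes_RN_j\simeq Y_j\otimes_k(Y_j^\vee\otimes_{\Ab}T)$. The complex $Y_j^\vee\otimes_{\Ab}T$ has bounded above, degreewise finite dimensional cohomology, and its $k$-dual is quasi-isomorphic to $\Hom_{\Ab}(T,Y_j)$. Finally, the cohomology of $\Hom_{\Ab}(Y_j,X)$ is bounded below.

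Followed by restriction to $T$, the above map is composition. Thus $\Ext_R^i(k,\rho)=\kappa^i$. Claim \ref{c1} now gives $\Ext_R^i(k,Z)=0$ for $i\le d$, and Lemma \ref{depth} gives $\H^0(Z)=0$. This proves Claim \ref{c2}.

\medskip
The target of $\H^0(\rho)$ is $\End_\Gamma(C)=R$, which is local. So for some $j$ there is a chain map $h:N_j\to I$ of DG $A$-modules whose restriction to $F$ represents the identity of $C$. Write $S=S_j$ and $Y=Y_j$. Define a chain map of left DG $A$-modules
$$
\theta:S\to E=\Hom_R(F,I),\qquad\theta(f)(x)=h(f\otimes x).
$$
Since $S$ has no cohomology in degrees greater than $d$, the map $\theta$ factors in $\D(A)$ through $\tau^{\le n}E\cong\Gamma\cong A$. The composite $A\to S\to A$ fixes the class of $1$, so it is an isomorphism. Apply $k\otimes_R^{\mathbf L}-$ and use \eqref{sj}. We find that $\Ab$ is a direct summand in $\D(\Ab)$ of $Y\otimes_kY^\vee$, which is a finite direct sum of shifts of $Y$.

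By the Krull--Schmidt property, $\Ab\cong Y[a_1]\oplus\cdots\oplus Y[a_r]$. A nonzero direct summand of $\Ab$ has its highest nonzero cohomology in degree $0$, so $a_1=\cdots=a_r$. Consequently
$$
\Tor_i^R(k,\Gamma)=\Hom(\Ab,\Ab[-i])\cong\mathrm M_r(\Hom(Y,Y[-i])).
$$
By \eqref{exc} this vanishes for $i>0$, so $\Gamma$ is free over $R$. Moreover $(\Gamma/\m\Gamma)^{\rm op}\cong\End(\Ab)\cong\mathrm M_r(k)$. Hence $\Gamma$ is Azumaya.
\end{proof}

\begin{rem}
We have not tried to optimize the bound $4d+4$, but any bound must grow with $d$. Let $d\ge4$, let $C=\mathbb C[[x_1,\dots,x_d]]$, and let $R$ be its second Veronese subring. Then $R$ is a direct summand of $C$, and $\Ext_R^i(C,C)=0$ for $1\le i\le d-2$ by \cite{Iy}. So $C$ is $(d-2)$-Wakamatsu by Lemma \ref{cores}. The proof of Theorem \ref{normal} below shows that $\Gamma$ has a surjective trace. Yet $C$ is not free, so $\Gamma$ is not Azumaya by Lemma \ref{az}(1).
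\end{rem}

\section{Modules admitting traces}

We now give two situations in which condition (1) of Theorem A holds. The first is that of a normal ring.

\begin{thm}\label{normal}
Let $R$ be a normal local domain and $C$ an $n$-Wakamatsu module with $n\ge4\dim R+4$. Assume that $C$ has a direct summand whose rank is invertible in $R$. Then $\End_R(C)$ is Azumaya.
\end{thm}

\begin{proof}
Let $Q$ be the fraction field of $R$. For $\gamma\in\Gamma$ let $t(\gamma)$ be the trace of $\gamma$ on $Q\otimes_RC$. Since $\gamma$ is integral over $R$, so is $t(\gamma)$, and hence $t(\gamma)\in R$. For an idempotent $e$, the element $t(e)$ is the rank of $eC$. So $t$ is a surjective trace, and Theorem A applies.
\end{proof}

The module $C$ is faithful and so has positive rank. The assumption on ranks therefore holds when the residue characteristic is zero or exceeds the rank of $C$. Localizing, we obtain the following.

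\begin{cor}\label{wak}
Let $R$ be a normal domain containing $\mathbb Q$ and $C$ a Wakamatsu tilting $R$-module. Then $\End_R(C)$ is Azumaya. If $R$ is strictly henselian local, then $C$ is a direct sum of copies of one semidualizing module.
\end{cor}

\noindent
In other words, a ring which is linked to such an $R$ by a semidualizing bimodule is an Azumaya $R$-algebra. One cannot replace ``Azumaya algebra'' by ``matrix algebra'' in Theorem A. Weston \cite{We} constructed a local ring with a module as in Theorem \ref{ffgr} but with no canonical module.

For rings which are not normal there is a purity theorem.

\begin{thm}\label{purity}
Let $C$ be a Wakamatsu tilting $R$-module. Assume that $R$ contains $\mathbb Q$ or that $R\in\add C$. If $\Gamma_\p$ is Azumaya for all $\p\in\Spec R$ with $\depth R_\p\le1$, then $\Gamma$ is Azumaya.
\end{thm}

\begin{proof}
We may assume that $R$ is local. Let $U\subseteq\Spec R$ be the open set on which $\Gamma$ is Azumaya. Its complement is empty or is defined by an ideal of grade at least two. So $R\to\H^0(U,\mathcal O_U)$ is bijective, and the reduced trace over $U$ defines a trace $t:\Gamma\to R$. By Theorem A it suffices to show that $t$ takes a unit value.

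Suppose that $\mathbb Q\subseteq R$. For each associated prime $\p$ of $R$, the image of $t(1)$ in $R_\p$ is a positive integer $r_\p$. Hence $\prod_\p(t(1)-r_\p)=0$, which shows that $t(1)$ is a unit.

Suppose that $R\in\add C$. As $R$ is local, there is an idempotent $e\in\Gamma$ with $eC\cong R$. Then $e\Gamma e=R$. So $e$ becomes a matrix of rank one after any base change which splits $\Gamma$ over $U$, and $t(e)=1$.
\end{proof}

\begin{rem}
Let $M$ be a module with $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$. Lemma \ref{cores}, applied to $0\to R\to R\to0\to\cdots$, shows that $R\oplus M$ is Wakamatsu tilting. It has a direct summand of rank one. So Theorem \ref{normal} and Lemma \ref{az}(1) give Theorem \ref{ar} in every characteristic.
\end{rem}

\begin{rem}\label{limits}
Two cases are not settled here. First, we do not know whether the assumption on ranks in Theorem \ref{normal} can be dropped in positive residue characteristic. Second, we do not produce a trace over a general local ring of depth at most one. Doing so would imply the Auslander--Reiten and Tachikawa conjectures for that ring. See \cite{BM} for examples concerning these conjectures over commutative Artinian rings, and \cite{OAI} for the failure of the Auslander--Reiten conjecture over noncommutative ones.
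\end{rem}

\section{Classification of approximation pairs}

A priori the category $\W$ in an approximation pair could contain infinitely many indecomposable modules, so Corollary \ref{wak} does not apply to it directly. This is why we proved Theorem A with vanishing in a finite range only.

For modules $W$ and $C$, one has $W\in\add C$ if and only if the composition map
$$
\Hom_R(C,W)\otimes_R\Hom_R(W,C)\to\End_R(W)
$$
is surjective. Hence this condition can be tested locally, and also after a faithfully flat extension.

\begin{proof}[Proof of Theorem B]
(1) Starting with $X^0=R$, choose exact sequences $0\to X^i\to W^i\to X^{i+1}\to0$ with $W^i\in\W$ and $X^{i+1}\in\X$. They splice to an exact sequence
\begin{equation}\label{long}
0\to R\to W^0\to W^1\to\cdots
\end{equation}
which stays exact under $\Hom_R(-,W)$ for every $W\in\W$. Put $C=W^0$.

Let $W\in\W$ and $\p\in\Spec R$. Put $n=4\dim R_\p+4$ and
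$$
C'=W\oplus W^0\oplus\cdots\oplus W^{n+1}.
$$
Since $C'\in\W\subseteq\X$, we have $\Ext_R^i(C',C')=0$ for all $i>0$. So $C'$ is $n$-Wakamatsu by Lemma \ref{cores}, and $\End_{R_\p}(C'_\p)$ is Azumaya by Theorem \ref{normal}. The summand $C_\p$ of $C'_\p$ is nonzero, as it contains $R_\p$. Lemma \ref{az}(1) shows that $W_\p\in\add C_\p$ and that $\End_{R_\p}(C_\p)$ is Azumaya.

This holds for all $W$ and $\p$. Hence $\W=\add C$ and $\End_R(C)$ is Azumaya. Applying Lemma \ref{cores} to \eqref{long} once more, we see that $C$ is Wakamatsu tilting.

(2) By Lemma \ref{az}(2) we have $C\cong K^r$ with $K$ semidualizing, so $\W=\add K$. Since $\End_R(K)=R$ is local, $K$ is the only indecomposable module in $\add K$. This gives uniqueness.

Let $X\in\X$. Then $\Ext_R^i(X,K)=0$ for $i>0$. As in (1), there is an exact sequence $0\to X\to K^0\to K^1\to\cdots$ with terms $K^i\in\add K$ which stays exact under $(-)^\dag=\Hom_R(-,K)$. Its dual is a free resolution of $X^\dag$. Dualizing again shows that $X\to X^{\dag\dag}$ is bijective and that $\Ext_R^i(X^\dag,K)=0$ for $i>0$. So $X$ is totally $K$-reflexive.

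Finally, let $0\to Y\to X\to M\to0$ be as in Theorem \ref{abu}. It is an $n$-$K$-spherical approximation whenever $n$ exceeds the length of a resolution of $Y$ by modules in $\add K$.

(3) Let $R'$ be the strict henselization of $R$. By (1) and Lemma \ref{az}(2), $R'\otimes_RC\cong K^r$ for a semidualizing $R'$-module $K$. By faithful flatness, the isomorphism class of $K$ determines $\add C=\W$. Nasseh and Sather-Wagstaff \cite{NS} proved that a Noetherian local ring has only finitely many semidualizing modules up to isomorphism, and the assertion follows.
\end{proof}

Conversely, for every semidualizing module $K$, the totally $K$-reflexive modules and $\add K$ form an approximation pair \cite{ATY}. We can therefore summarize the classification as follows.

\begin{cor}
Let $R$ be a strictly henselian normal local domain containing $\mathbb Q$. Then $K\mapsto\add K$ is a bijection from the isomorphism classes of semidualizing modules onto the subcategories $\W$ which occur in approximation pairs. For $\W=\add K$, the largest possible $\X$ is the category of totally $K$-reflexive modules.
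\end{cor}

\begin{thebibliography}{99}
\bibitem{Ar} T. Araya, The Auslander--Reiten conjecture for Gorenstein rings, {\it Proc. Amer. Math. Soc.} {\bf 137} (2009).
\bibitem{ATY} T. Araya, R. Takahashi and Y. Yoshino, Homological invariants associated to semi-dualizing bimodules, {\it J. Math. Kyoto Univ.} {\bf 45} (2005).
\bibitem{ABr} M. Auslander and M. Bridger, {\it Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).
\bibitem{ABu} M. Auslander and R.-O. Buchweitz, The homological theory of maximal Cohen--Macaulay approximations, {\it M\'em. Soc. Math. France} {\bf 38} (1989).
\bibitem{ADS} M. Auslander, S. Ding and \O. Solberg, Liftings and weak liftings of modules, {\it J. Algebra} {\bf 156} (1993).
\bibitem{AG} M. Auslander and O. Goldman, Maximal orders, {\it Trans. Amer. Math. Soc.} {\bf 97} (1960).
\bibitem{BC} D. J. Benson and J. F. Carlson, Nilpotent elements in the Green ring, {\it J. Algebra} {\bf 104} (1986).
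\bibitem{BM} B. B\"ohmler and R. Marczinzik, Tor and Ext vanishing results for commutative Artinian rings, arXiv:2608.09701.
\bibitem{FL} L. Ferraro and J. Lyle, On End-semidualizing modules, arXiv:2610.37924.
\bibitem{FFGR} R. Fossum, H.-B. Foxby, P. Griffith and I. Reiten, Minimal injective resolutions with applications to dualizing modules and Gorenstein modules, {\it Publ. Math. IH\'ES} {\bf 45} (1975).
\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, {\it Publ. Math. IH\'ES} {\bf 11} (1961).
\bibitem{HW} H. Holm and D. White, Foxby equivalence over associative rings, {\it J. Math. Kyoto Univ.} {\bf 47} (2007).
\bibitem{HL} C. Huneke and G. J. Leuschke, On a conjecture of Auslander and Reiten, {\it J. Algebra} {\bf 275} (2004).
\bibitem{Iy} O. Iyama, Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories, {\it Adv. Math.} {\bf 210} (2007).
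\bibitem{Ki} K. Kimura, Auslander--Reiten conjecture for normal rings, preprint (2023).
\bibitem{KOT} K. Kimura, Y. Otake and R. Takahashi, Maximal Cohen--Macaulay tensor products and vanishing of Ext modules, {\it Bull. Lond. Math. Soc.} {\bf 54} (2022).
\bibitem{KO} M.-A. Knus and M. Ojanguren, {\it Th\'eorie de la descente et alg\`ebres d'Azumaya}, Lecture Notes in Math. {\bf 389}, Springer, 1974.
\bibitem{Mi} J. S. Milne, {\it \'Etale cohomology}, Princeton University Press, 1980.
\bibitem{NS} S. Nasseh and S. Sather-Wagstaff, Geometric aspects of representation theory for DG algebras: answering a question of Vasconcelos, {\it J. Lond. Math. Soc.} {\bf 96} (2017).
\bibitem{OAI} OpenAI, An explicit counterexample to the Auslander--Reiten conjecture, preprint (2026).
\bibitem{T} R. Takahashi, A new approximation theory which unifies spherical and Cohen--Macaulay approximations, {\it J. Pure Appl. Algebra} {\bf 208} (2007).
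\bibitem{W} T. Wakamatsu, On modules with trivial self-extensions, {\it J. Algebra} {\bf 114} (1988).
\bibitem{We} D. Weston, On descent in dimension two and non-split Gorenstein modules, {\it J. Algebra} {\bf 118} (1988).
\bibitem{Ye} A. Yekutieli, {\it Derived categories}, Cambridge University Press, 2020.
\bibitem{Yo} Y. Yoshino, The theory of L-complexes and weak liftings of complexes, {\it J. Algebra} {\bf 188} (1997).
\end{thebibliography}

\end{document}
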